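\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Regular systems of $H$-algebras]{Signatures and the classification of\\ regular systems of $H$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power classified regular direct systems of $H$-algebras by the regular Grothendieck group and, for $T_2$-algebras, $T_3$-algebras and other families with the uniqueness property, by the dimension distribution group. These theorems are derived here from one lemma on isometries and one intertwining argument, without lifting constructions or rank computations. The corresponding assertion for nondegenerate $T_4$ embeddings is shown to fail.
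\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An AF $C^*$-algebra is determined by its scaled dimension group (Elliott \cite{ell}), and a regular triangular limit algebra by its spectrum (Power \cite{book}). Between these cases lie the direct systems of $H$-algebras, that is, of digraph algebras with a fixed reduced digraph $H$. The embeddings are star-extendible and \emph{regular}, meaning that they are direct sums of multiplicity one embeddings.

Power \cite{groth} classified such systems by two groups. The regular Grothendieck group $G^r_H(\ca)$ gives a complete invariant for stable regular isomorphism, for every connected $H$ \cite[Theorem 4.3]{groth}. The smaller dimension distribution group $G(\ca)$ serves whenever it separates the embeddings in question \cite[Theorem 3.5]{groth}, and in particular for $2\times2$ and $3\times3$ block upper triangular algebras \cite[Theorem 3.6]{groth}. These are the theorems proved below. We do not revisit the results of \cite{groth} on self-adjoint, triangular and cycle limit algebras, which rest on classification or isomorphism theorems from other papers.

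In \cite{groth} each group has its own existence lemma and its own uniqueness lemma. For $G$, existence comes from lifting on two subalgebras and joining the lifts through a factorisation of matrix units, and uniqueness for $T_3$ comes from the rank of a $10\times18$ matrix. Hopenwasser and Power \cite{hp} follow the existence and uniqueness scheme for order conserving embeddings of nest algebras. The closest work to ours is Power's theory of dimension modules \cite{afa}, which also covers irregular embeddings. There the classes of embeddings form a semiring, cancellation follows from a Krull--Schmidt theorem, and existence comes from a right module action. The description of regular embeddings by a semigroup semiring belongs to that theory; see also Haworth and Power \cite[Section 5]{haw}. The intertwining we use is that of Bratteli \cite{bra} and Elliott \cite{ell,ell2}.

The present proof is simpler for three reasons. First, a regular embedding is given by one block preserving isometry, so that existence and uniqueness are a single dimension count, which mentions no invariant. Secondly, matrix unit scales and multiscales can be read as sets of homomorphisms into the limit group, and they contain the canonical maps of the direct limit. Applying an isomorphism to these maps, as in Yoneda's lemma, displays the required embeddings for both groups at once. Thirdly, the rank computation for $T_3$ is replaced by inspecting the image of the middle vertex. No result of the papers cited is used.

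Section 2 contains the lemma, the invariants and the intertwining. The classifications by $G(\ca)$ are deduced in Section 3, where $T_4$ is also discussed, and the classification by $G^r_H(\ca)$ is deduced in Section 4.

\section{Signatures and Grothendieck groups}

\subsection{Regular embeddings}

Let $H$ be a finite connected partially ordered set. Its \emph{edges} are the pairs $(i,j)$ with $i\le j$, and we identify the vertex $i$ with the loop $(i,i)$. For a vector $n=(n_i)_{i\in H}$ of positive integers let $K(n)$ be the direct sum of the \emph{blocks} $K_i(n)=\IC^{n_i}$. Let $A(n)$ be the algebra of operators on $K(n)$ whose $(i,j)$ block entry vanishes unless $i\le j$. These are the $H$-algebras, and $A(H)=A(\one)$, where $\one=(1,\dots,1)$. The algebra $A(n)$ generates $\mathcal L(K(n))$ as a $C^*$-algebra, and $A(n)\cap A(n)^*$ is the block diagonal algebra. \emph{Inner conjugacy} means conjugacy by a block diagonal unitary.

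Write $E$ for the monoid of order preserving maps $H\to H$, write $R=\ZZ[E]$ for its monoid ring, and put $R_+=\ZZ_+[E]$. If $E$ acts on a finite set $X$, then the free abelian group $\ZZ^X$ is a left $R$-module. In particular $xn\in\ZZ^H$ is defined for $x\in R$. We order $\ZZ^H$ coordinatewise.

A regular homomorphism $\phi:A(n)\to A(m)$ has the form
\[
\phi(T)=V_1TV_1^*+\dots+V_tTV_t^*,
\]
where the $V_s$ are isometries with orthogonal ranges, and where $V_sA(n)V_s^*$ is contained in $A(m)$ for each $s$. The same formula gives the star extension, also written $\phi$.

An isometry $V$ satisfies $VA(n)V^*\subseteq A(m)$ if and only if there is $f\in E$, the \emph{type} of $V$, with $VK_i(n)\subseteq K_{f(i)}(m)$ for all $i$. Indeed, rank one projections in $A(m)$ are block diagonal, so each vector of $VK_i(n)$ lies in one block, and therefore the whole subspace does. The off-diagonal entries of $A(n)$ then force $f$ to preserve order. The converse is clear. If $V_s$ has type $f_s$, the \emph{signature} of $\phi$ is
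\[
[\phi]=f_1+\dots+f_t\in R_+ .
\]

\begin{lma}\label{sig}
{\rm(i)} The signature depends only on the inner conjugacy class of $\phi$, and $[\psi\circ\phi]=[\psi][\phi]$.

{\rm(ii)} Let $x\in R_+$. Regular homomorphisms $A(n)\to A(m)$ of signature $x$ exist if and only if $xn\le m$, and any two are inner conjugate.
\end{lma}

\begin{proof}
(i) Suppose that $\phi(T)W=WT$ for all $T\in\mathcal L(K(n))$. Each $V_s^*W$ is then a scalar, and $W=\phi(1)W$ is a linear combination of the $V_s$. Since these have orthogonal ranges, $W$ maps $K_i(n)$ into $K_{f(i)}(m)$ for all $i$ exactly when only isometries of type $f$ occur in it. The coefficient of $f$ in $[\phi]$ is therefore the dimension of the space of such $W$, which is an inner conjugacy invariant. The product rule holds because types compose.

(ii) Write $x=f_1+\dots+f_t$. In the direct sum of $t$ copies of $K(n)$, give block $i$ of copy $s$ the label $f_s(i)$. The blocks labelled $j$ have total dimension $(xn)_j$. The homomorphisms of signature $x$ are the maps $T\mapsto V(T\oplus\dots\oplus T)V^*$, where $V$ is an isometry taking the blocks labelled $j$ into $K_j(m)$ for each $j$. Such isometries exist precisely when $xn\le m$, and any two differ by a block diagonal unitary.
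\end{proof}

\subsection{The groups and their scales}

Let $\ca=\{A_k,\alpha_k\}$ be a regular system, with $A_k=A(n_k)$ and $x_k=[\alpha_k]$. For $l>k$ let $x_{l,k}$ be the signature of the connecting map $\alpha_{l,k}:A_k\to A_l$, so that $x_{l,k}n_k\le n_l$. Primes denote the same data for a second system $\ca'$. For $M=\ZZ^X$ put
\[
M(\ca)=\varinjlim\,(M,x_k),
\]
with canonical maps $\iota_k:M\to M(\ca)$. For $x\in R$ we write $\iota_kx$ for the homomorphism $\xi\mapsto\iota_k(x\xi)$. Thus $\iota_k=\iota_lx_{l,k}$. The groups of \cite{groth} arise from three choices of $X$.

(a) For $X=H$ we obtain $K_0(\ca)$.

(b) For $X$ the set of edges we obtain the \emph{dimension distribution group} $G(\ca)$. Indeed, an isometry of type $f$ moves a matrix unit in block position $(i,j)$ to a rank one operator in position $(f(i),f(j))$, so $\phi$ acts on matrices of block ranks as $[\phi]$ does. The \emph{scale} $\Sigma(A(m))$ consists of the block rank matrices of those partial isometries in $A(m)$ which are sums of matrix units. Regular maps preserve it, since $V$ in the proof above may be chosen to send basis vectors to basis vectors. The union of the sets $\iota_k(\Sigma(A_k))$ is denoted $\Sigma(\ca)$. For an element $p\in\ZZ^H$, viewed as supported on the loops,
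\begin{equation}\label{loops}
p\in\Sigma(A(m))\iff 0\le p\le m .
\end{equation}

(c) For $X=E$ we obtain the \emph{regular Grothendieck group} $G^r_H(\ca)$. This is defined from the classes of regular maps of $A(H)$ into matrix algebras over the $A_k$. By Lemma \ref{sig} the classes at stage $k$ form the semigroup $R_+$, and $\alpha_k$ acts by left multiplication by $x_k$.

A \emph{family} $\Omega$ consists of all the regular homomorphisms whose signatures lie in a given set $\Lambda\subseteq R_+$ which is closed under products. An \emph{$\Omega$-system} is one whose connecting maps lie in $\Omega$. Two such systems are \emph{$\Omega$-isomorphic} if there are maps in $\Omega$,
\[
A_{k_1}\to A'_{l_1}\to A_{k_2}\to A'_{l_2}\to\cdots,
\]
with $k_1<k_2<\cdots$ and $l_1<l_2<\cdots$, such that any two consecutive maps compose to a connecting map. For $\Lambda=R_+$ this is \emph{regular isomorphism}.

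The remaining invariants of \cite{groth} are sets of tuples attached to maps $\phi:A(H)\to A_k$. For $G$ the tuple lists the classes of the $\phi(e_{ij})$. For $G^r_H$ it lists the classes of the maps $(\phi\otimes\id)\circ\theta_f$, where $\theta_f$ is a multiplicity one embedding of $A(H)$ of type $f$. Now an $X$-tuple in $M(\ca)$ is the same as a homomorphism $M\to M(\ca)$, and in both cases this homomorphism is $\iota_k[\phi]$. So, by Lemma \ref{sig}, the sets in question are
\begin{align*}
S_\Omega(\ca)&=\{\iota_kx:\ k\ge1,\ x\in\Lambda,\ x\one\le n_k\},\\
C(\ca)&=\{\iota_kx:\ k\ge1,\ x\in R_+\}.
\end{align*}
The first is the \emph{$\Omega$-scale}. When $\Lambda=R_+$ it is called the \emph{matrix unit scale} for $G$ and the \emph{multiscale} for $G^r_H$. The second, in which $\phi$ may map into matrices over $A_k$, is the \emph{multicone}. Since $x_k\one\le x_kn_k\le n_{k+1}$, every $\Omega$-system satisfies
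\begin{equation}\label{canon}
\iota_k=\iota_{k+1}x_k\in S_\Omega(\ca)\subseteq C(\ca).
\end{equation}

An isomorphism $\Phi:M(\ca)\to M(\ca')$ \emph{preserves} one of these sets if it carries it onto the corresponding set for $\ca'$. An $\Omega$-isomorphism of systems induces a group isomorphism with $\Phi\iota_k=\iota'_l[\phi]$ for each of its maps $\phi:A_k\to A'_l$, and similarly for $\Phi^{-1}$. Composition with $\phi$ carries each of the sets $\Sigma$, $S_\Omega$, $C$ at stage $k$ into its counterpart at stage $l$. Hence $\Phi$ preserves them all. This gives the necessity of the conditions in each theorem below.

\subsection{Intertwining}

\begin{prop}\label{twine}
Suppose that distinct elements of $\Lambda$ act differently on $M$. Let $\ca,\ca'$ be $\Omega$-systems and let $\Phi:M(\ca)\to M(\ca')$ be a group isomorphism. Suppose that for each $k$ there are $l$ and $a\in\Lambda$ with
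\begin{equation}\label{star}
\Phi\iota_k=\iota'_l\,a\qquad\text{and}\qquad an_k\le n'_l,
\end{equation}
and that the same holds for $\Phi^{-1}$. Then $\ca$ and $\ca'$ are $\Omega$-isomorphic.
\end{prop}

\begin{proof}
Each condition in \eqref{star} persists when $(l,a)$ is replaced by $(l',x'_{l',l}\,a)$ with $l'>l$. We call this \emph{advancing} $l$.

Let $\phi:A_k\to A'_l$ be a map in $\Omega$ with $\Phi\iota_k=\iota'_l[\phi]$. Lemma \ref{sig} provides one for $k=1$. Choose $q>k$ and $b\in\Lambda$ with $\Phi^{-1}\iota'_l=\iota_qb$ and $bn'_l\le n_q$. Then
\[
\iota_q\,b[\phi]=\iota_k=\iota_q\,x_{q,k}.
\]
As $M$ is finitely generated, after advancing $q$ the elements $b[\phi]$ and $x_{q,k}$ of $\Lambda$ agree on $M$, and so are equal. By Lemma \ref{sig} there is $\psi:A'_l\to A_q$ of signature $b$, and on replacing it by an inner conjugate we have $\psi\circ\phi=\alpha_{q,k}$. Since $\Phi^{-1}\iota'_l=\iota_q[\psi]$, the step can be repeated with $\psi$ and $\Phi^{-1}$ in place of $\phi$ and $\Phi$, and so on.
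\end{proof}

\section{Classification by $G(\ca)$}

\subsection{Families with the uniqueness property}

The family $\Omega$ has the \emph{uniqueness property} if two maps $A(H)\to A(m)$ in $\Omega$ are inner conjugate whenever they induce the same map on $G$. By Lemma \ref{sig}, this says that distinct elements of $\Lambda$ act differently on the free abelian group on the edges.

\begin{thm}\label{omega}
Let $\Omega$ have the uniqueness property. Two $\Omega$-systems $\ca,\ca'$ are $\Omega$-isomorphic if and only if there is a group isomorphism $\Phi:G(\ca)\to G(\ca')$ which preserves the scale and the $\Omega$-scale.
\end{thm}

\begin{proof}
Given $\Phi$ and $k$, \eqref{canon} shows that $\Phi\iota_k=\iota'_la$ for some $l$ and some $a\in\Lambda$. Since $n_k\in\Sigma(A_k)$, the element $\iota'_l(an_k)=\Phi\iota_k(n_k)$ lies in $\Sigma(\ca')$. After advancing $l$ we have $an_k\in\Sigma(A'_l)$, and so $an_k\le n'_l$ by \eqref{loops}. The same holds for $\Phi^{-1}$, and Proposition \ref{twine} applies.
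\end{proof}

This is \cite[Theorem 3.5]{groth}, with three points made explicit. The proof there lifts a map by lifting its restriction to $A(H)$, so membership of $\Omega$ is taken to depend only on the signature. It applies the condition on $\Omega$-scales to $\Phi^{-1}$ as well as to $\Phi$. Finally, for a proper subfamily, necessity requires the isomorphism to be made of maps in $\Omega$. To see this let $H=\{0,1,2\}$, with $0<1$ and $0<2$ as its only proper relations, and let $\Lambda=\ZZ_+\id+\ZZ_+c$, where $c$ is constant with value $1$. This family has the uniqueness property. The constant systems on $A(1,3,1)$ and $A(1,1,3)$ are regularly isomorphic, but their $\Omega$-scales are $\{0,\id,c\}$ and $\{0,\id\}$.

\subsection{$T_2$ and $T_3$ systems}

The $T_r$-algebras are the $H$-algebras for the chain $H=\{1<\dots<r\}$.

\begin{thm}\label{t3}
Let $r=2$ or $3$. Two regular systems of $T_r$-algebras are regularly isomorphic if and only if there is an isomorphism of their dimension distribution groups which preserves the scale and the matrix unit scale.
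\end{thm}

\begin{proof}
By Theorem \ref{omega} it is enough to show that if $x=\sum x_ff\in R$ annihilates every edge then $x=0$. The hypothesis says that for each edge $(i,j)$ the coefficients $x_f$ sum to zero over the maps $f$ with prescribed values at $i$ and $j$. For $r=2$ these values determine $f$.

Let $r=3$. A map with $f(2)=1$ is the only one with its values at $2$ and $3$, and a map with $f(2)=3$ is the only one with its values at $1$ and $2$. So $x$ is supported on the maps with $f(2)=2$, and these are distinguished by their values at $1$ and $3$. Hence $x=0$.
\end{proof}

\subsection{$T_4$ systems}

It is asserted in \cite[Section 3.3 and Theorem 3.7]{groth}, on the basis of a computer calculation, that uniqueness and classification persist for $T_4$-algebras if the connecting maps have no summand with range in the self-adjoint part, that is, no summand of constant type. This is not so. Writing a map as its list of values, put
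\begin{align*}
x&=(1234)+(1344)+(2244)+(2334),\\
x'&=(1244)+(1334)+(2234)+(2344).
\end{align*}
These are the eight maps with $f(i)\in\{i,i+1\}$ for $i\le3$ and $f(4)=4$, sorted by the parity of $f(1)+f(2)+f(3)$. None is constant. Any edge misses one of the vertices $1,2,3$, and changing the value at that vertex pairs the terms of $x$ with those of $x'$. So $x$ and $x'$ act identically on edges.

Let $\ca,\ca'$ have the same algebras, with $n_1=\one$ and $n_{k+1}=xn_k=x'n_k$, and connecting maps of signatures $x$ and $x'$ respectively. Their groups $G$, their scales and all their $\Omega$-scales coincide. Let $\chi(y)$ be the coefficient of the identity in $y\in R$. This is multiplicative, because the identity is the only order preserving bijection of a chain. In a regular isomorphism each signature would be a factor of a power of $x$, and so would have $\chi=1$. But two consecutive signatures multiply to a positive power of $x'$, and $\chi(x')=0$. Thus $\ca$ and $\ca'$ are not regularly isomorphic.

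\section{Classification by $G^r_H(\ca)$}

The \emph{stable system} of $\ca$ consists of the algebras $A_k\otimes M_k=A(kn_k)$, with $M_k$ included as a corner of $M_{k+1}$. It has the same signatures as $\ca$, and hence the same group $G^r_H$ and the same multicone. Two systems are \emph{stably regularly isomorphic} if their stable systems are regularly isomorphic.

\begin{thm}\label{reg}
Two regular systems $\ca,\ca'$ of $H$-algebras are stably regularly isomorphic if and only if there is a group isomorphism $\Phi:G^r_H(\ca)\to G^r_H(\ca')$ which preserves the multicone. The multicone is the multiscale of the stable system. It is also sufficient that $\Phi$ preserve the multiscales of $\ca$ and $\ca'$ themselves.
\end{thm}

\begin{proof}
Given $p\in\ZZ^H$ and $l$, choose an integer $c\ge1$ with $p\le cn'_l$. Then
\begin{equation}\label{room}
x'_{q,l}\,p\le c\,n'_q\le q\,n'_q\qquad\text{for all } q>\max(c,l).
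\end{equation}
So in a stable system any size condition is met after advancing. In particular its multiscale is the whole multicone.

If $\Phi$ preserves the multicone or the multiscale, then \eqref{canon} gives $\Phi\iota_k=\iota'_la$ with $a\in R_+$. Taking $p=a(kn_k)$ in \eqref{room} gives \eqref{star} for the stable systems. The same holds for $\Phi^{-1}$. Since $R$ acts faithfully on itself, Proposition \ref{twine} applies.
\end{proof}

Evaluating the multicone at $\id\in R$ gives the positive cone of $G^r_H(\ca)$, which is also the scale of the stable system. So an isomorphism preserving the multicone is automatically an isomorphism of the scaled ordered groups of the stable systems, and we have \cite[Theorem 4.3]{groth}. For necessity the scales in that statement must be the stable ones, as the systems $\IC\to\IC\to\cdots$ and $\IC\to M_2\to M_2\to\cdots$ show.

The unstabilised systems are classified in the same way. Take $X$ to be the disjoint union of $E$ and $H$, so that $M(\ca)=G^r_H(\ca)\oplus K_0(\ca)$. The proof of Theorem \ref{omega} shows that this group, together with $C(\ca)$ and the scale of $K_0(\ca)$, is a complete invariant for regular isomorphism.

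Finally, connectedness of $H$ in Theorem \ref{omega} is only a convenience. In general one lets $E$ consist of the order preserving maps from a component of $H$ into $H$, with undefined products and actions set equal to zero. Each isometry $V_s$ then acts on the blocks of one component, and the proofs of Lemma \ref{sig}, Proposition \ref{twine} and Theorem \ref{omega} are otherwise unchanged.

\end{document}
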